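\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pos}{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universality in the Ekeland--Nirenberg problem]{The Ekeland--Nirenberg Variational Problem:\\
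Universality and Undecidability of Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_Q$ be the minimizer of the Ekeland--Nirenberg functional
\[
J_Q(u)=\int_{\Rp^n}\Bigl((\partial_1\cdots\partial_nu)^2+\bigl(Q\widetilde Du,\widetilde Du\bigr)\Bigr)\dd x
\]
subject to $u(0)=1$, where $\widetilde Du$ lists the lower mixed derivatives. Ekeland and Nirenberg asked whether $u_Q$ is positive. Guo, Huang, and Huang found an algebraic threshold for certain diagonal matrices and asked for the sharp criterion in general. We prove that the set $\Pos_n=\{Q:u_Q>0\}$ is universal: once $n$ is large in terms of $k$ alone, \emph{every} closed subset of $[0,1]^k$ is an affine section of $\Pos_n$, arbitrarily close to the identity matrix. Positivity of $u_Q$ is algorithmically undecidable in a fixed dimension, even on one rational segment of matrices. Already for $n=3$ we compute a sharp threshold with infinitely many corners. Hence, for every $n\ge3$, the set $\Pos_n$ is not semialgebraic and is not definable in any o-minimal structure. The proofs rest on an exactly solvable non-diagonal family whose minimizers solve Goursat problems on the faces of the orthant.
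\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work with the problem in its original generality. Let $\Rp=[0,\infty)$ and $[n]=\{1,\dots,n\}$. For $I\subset[n]$ write $D_I=\prod_{j\in I}\partial_j$, and let
\[
E_n=\{u:\Rp^n\to\R:\ D_Iu\in L^2(\Rp^n)\text{ for all }I\subset[n]\}.
\]
Given a symmetric positive definite matrix $Q$ acting on $\widetilde Du=(D_Iu)_{I\subsetneq[n]}$, set
\[
J_Q(u)=\int_{\Rp^n}\Bigl((D_{[n]}u)^2+\bigl(Q\widetilde Du,\widetilde Du\bigr)\Bigr)\dd x .
\]
By the work of Ekeland and Nirenberg \cite{EN}, the problem
\[
\inf\{J_Q(u):u\in E_n,\ u(0)=1\}
\]
has exactly one minimizer $u_Q$, which is smooth on the closed orthant. They asked whether $u_Q$ is positive, and Ekeland repeated the question in \cite[Section 3.2.2]{Long}. The functional comes from the Monte Carlo computation of conditional expectations by Malliavin calculus \cite{BET}. There the minimizer is the localizing function of least variance, and its sign decides whether it is a true averaging weight.

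Guo, Huang, and Huang \cite{GHH} showed that the answer depends on $Q$. For the energy $\int(u_{xy}^2+au_x^2+cu_y^2+du^2)$ on the quadrant, they proved that the minimizer is positive precisely when $d\le ac$. They obtained a similar polynomial threshold for a product-type diagonal family in every dimension, and showed that sign change survives small cross terms. What remains of the question of Ekeland and Nirenberg is to describe the \emph{positivity set}
\[
\Pos_n=\{Q>0:\ u_Q>0\text{ on }\Rp^n\}.
\]
This is posed in \cite[Question 8.2]{GHH}.

\medskip
\noindent\textbf{General positivity problem.} Find a sharp criterion for $Q\in\Pos_n$ when $Q$ is not assumed to be diagonal.
\medskip

Our main result shows that in high dimension $\Pos_n$ has no structure of the kind found in the diagonal families. Call a subset of a cube \emph{effectively closed} if it is obtained from the cube by deleting a recursively enumerable family of open boxes with rational vertices.

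\begin{theorem}[Universality of the positivity set]\label{thm:main}
For every $k\ge1$ there is an integer $n_k$ with the following property. Let $n\ge n_k$ and $0<\eta<1$, and let $A\subset[0,1]^k$ be any closed set. Then there is an injective affine family of symmetric matrices
\[
Q(\tau)=Q_0+\tau_1Q_1+\dots+\tau_kQ_k,\qquad \tau\in[0,1]^k,
\]
such that $\norm{Q(\tau)-\Id}<\eta$ for all $\tau$, and
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u_{Q(\tau)}>0$ on $\Rp^n$ if $\tau\in A$;
\item $u_{Q(\tau)}$ changes sign if $\tau\notin A$.
\end{enumerate}
The matrices $Q_0,\dots,Q_k$ can be chosen rational if and only if $A$ is effectively closed.
\end{theorem}

Thus, in one fixed dimension, a segment of matrices can meet $\Pos_n$ in any Cantor set, and a parallelogram of matrices can meet it in a copy of the Mandelbrot set. The last assertion of the theorem has the following consequence.

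\begin{corollary}[Undecidability in fixed dimension]\label{cor:undecidable}
Let $n\ge n_1$. There are rational symmetric matrices $Q_0,Q_1$ such that, for every integer $m\ge1$, the matrix $Q_0+Q_1/m$ is positive definite and
\[
Q_0+\tfrac1mQ_1\in\Pos_n
\quad\Longleftrightarrow\quad
\text{the $m$-th Turing machine does not halt.}
\]
In particular, no algorithm decides whether the minimizer of a given rational positive definite matrix is positive.
\end{corollary}

The numbers $n_k$ are large, and we do not try to optimize them. However, the algebraic picture of \cite{GHH} fails as soon as $n=3$. Let $J_0$ be the Bessel function, and define
\begin{equation}\label{eq:threshold}
\Lambda(t)=\int_0^tJ_0(r)\dd r,\qquad
a_*(\beta)=\inf_{0<T<\log2}\ \frac1T\log\frac{1+\Lambda(T/\beta)}{2-e^T}.
\end{equation}

\begin{theorem}[A sharp threshold with infinitely many corners]\label{thm:three}
Let $n\ge3$ and $0<\eta<1$. There are $\beta_0>0$ and a symmetric matrix $Q(a,\beta)$ with entries in $\Q[a,\beta]$ such that, for $3\le a\le4$ and $0<\beta<\beta_0$, we have $\norm{Q(a,\beta)-\Id}<\eta$ and
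\[
Q(a,\beta)\in\Pos_n\quad\Longleftrightarrow\quad a\le a_*(\beta).
\]
For $a>a_*(\beta)$ the minimizer changes sign. On $(0,\beta_0)$ the function $a_*$ takes values in $(3,4)$, and its points of non-differentiability form a sequence $\beta_j\downarrow0$ with $\beta_{j+1}/\beta_j\to1$.
\end{theorem}

\begin{corollary}[No tame criterion for $n\ge3$]\label{cor:wild}
For every $n\ge3$, the structure $(\R,+,\cdot,\Pos_n)$ defines $\Z$. In particular, $\Pos_n$ is not definable in any o-minimal expansion of the real field.
\end{corollary}

\begin{remark}
Corollary \ref{cor:wild} excludes every criterion given by finitely many equations and inequalities built from polynomials, exponentials, logarithms, and analytic functions restricted to compact boxes. This remains so if quantifiers over real variables are allowed; see \cite{DM}. All four statements also hold with ``nonnegative'' in place of ``positive'', since each minimizer we construct is either strictly positive or changes sign.
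\end{remark}

Undecidability in real analysis goes back to Richardson \cite{Richardson}, who encoded Diophantine equations as inequalities involving the sine function; see also \cite{Laczkovich} and the survey \cite{Poonen}. Section \ref{subsec:arith} adapts his penalty method. Undecidability results for algebraic differential equations appear in \cite{Adler,DL}. The word universality is used in the spirit of Mn\"ev \cite{Mnev}. The difficulty here is that we cannot choose the function whose sign is tested. It is the unique solution of a coercive linear problem with constant coefficients, and only the matrix $Q$ is at our disposal. The closest precedent for our way of prescribing the minimizer is \cite[Proposition 5.3]{GHH}, where a single exponential is calibrated in dimension two.

\textbf{Main idea.} An integral over a face of the orthant is the integral of an exact derivative over the whole orthant. Hence a weighted sum of squares, with one square on each face, is a quadratic functional of the derivatives $D_Iu$. One choice of the weights puts it in the Ekeland--Nirenberg form. The minimizer annihilates every square, so it solves a hierarchy of Goursat problems. Up to a dilation and a positive factor, every such hierarchy occurs. Next, by adding variables, we turn the sign of an integer combination of Goursat solutions into the sign of a single one. Exponentials then express addition, the Bessel function $I_0$ expresses multiplication, and the zeros of $J_0$ express integrality. This suffices to encode any recursively enumerable set. Finally, the parameters are placed on the coordinate axes, where they enter the energy linearly.

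Section 2 fixes notation and quotes the tools we need. Section 3 constructs the exactly solvable family, and Section 4 proves the sign test for sums. Section 5 proves Theorem \ref{thm:main} and Corollary \ref{cor:undecidable}. Section 6 proves Theorem \ref{thm:three} and Corollary \ref{cor:wild}. Section 7 discusses consequences and open questions.

\section{Preliminaries and technical tools}

\subsection{Notation, function spaces, and face integrals}
We write $\N=\{0,1,2,\dots\}$ and $|x|=\sum_j|x_j|$. Matrices carry the operator norm. For $S\subset[n]$ put $S^c=[n]\setminus S$ and
\[
\R^S=\{x\in\R^n:x_j=0\text{ for }j\notin S\},\qquad \Rp^S=\R^S\cap\Rp^n .
\]
Integration over $\Rp^\emptyset$ means evaluation at $0$.

With the norm $\norm u^2=\sum_I\norm{D_Iu}_{L^2}^2$, the space $E_n$ is the Hilbert tensor product of $n$ copies of $H^1(\Rp)$. Smooth functions with compact support in the closed orthant are dense in it. The inequality $f(x)^2\le\int_0^\infty(f^2+f'^2)$, used in one variable at a time, gives $\sup|u|\le\norm u$; see \cite[Lemma 2.1]{GHH}. It also shows that restriction to $\Rp^S$ is bounded from $E_n$ to $E_{|S|}$.

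\begin{lemma}[Face identity]\label{lem:face}
Let $S\subset[n]$, and let $M$ be a real linear combination of the $D_I$ with $I\subset S$. Then, for $u\in E_n$,
\[
\int_{\Rp^S}(Mu)^2=(-1)^{|S^c|}\int_{\Rp^n}\sum_{T\subset S^c}(D_TMu)(D_{S^c\setminus T}Mu)\dd x .
\]
\end{lemma}

\begin{proof}
For smooth compactly supported $u$, the sum equals $D_{S^c}[(Mu)^2]$, and we integrate in the variables of $S^c$. Each $D_TM$ is a combination of the operators $D_I$, so both sides are continuous on $E_n$.
\end{proof}

\subsection{Bessel identities}
For $q\in\R$ put
\[
B_q(y,z)=\sum_{j\ge0}\frac{(qyz)^j}{(j!)^2}.
\]
Thus $B_1(y,z)=I_0(2\sqrt{yz})$ and $B_{-1/4}(r,r)=J_0(r)$. We use $J_0'=-J_1$ and the following classical formulas \cite[Chapters VI, VII, XIII]{Watson}. For fixed $j\in\N$ and $p>0$,
\begin{gather}
\sqrt{\pi r/2}\,J_j(r)=\cos\bigl(r-\tfrac{j\pi}2-\tfrac\pi4\bigr)+O(1/r)\qquad(r\to\infty),\label{eq:asym}\\
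\int_0^\infty e^{-pr}J_j(r)\dd r=\frac{(\sqrt{1+p^2}-p)^j}{\sqrt{1+p^2}}.\label{eq:laplace}
\end{gather}
In particular, the gaps between consecutive positive zeros of $J_0$ tend to $\pi$. Integrating the Mehler--Sonine formula $J_0(r)=\frac2\pi\int_1^\infty(s^2-1)^{-1/2}\sin(rs)\dd s$ gives
\[
\Lambda(t)=\frac2\pi\int_1^\infty\frac{1-\cos(ts)}{s\sqrt{s^2-1}}\dd s .
\]
Hence $\Lambda>0$ on $(0,\infty)$, and $\Lambda(t)\to1$ as $t\to\infty$. Since $\Lambda'(0)=1$, there is $c>0$ with
\begin{equation}\label{eq:Lambda}
\Lambda(t)\ge c\min\{t,1\}\qquad(t\ge0).
\end{equation}

\subsection{Computability and definability}
We quote three results. Definability always allows real parameters.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F1} \emph{The Davis--Putnam--Robinson--Matiyasevich theorem} \cite{Davis}. Every recursively enumerable subset of $\N^m$ is a coordinate projection of the set of zeros in some $\N^{m'}$ of a polynomial with integer coefficients.
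\item\label{F2} The real field with all restricted analytic functions, denoted $\R_{\rm an}$, is o-minimal. A function on an interval that is definable in an o-minimal expansion of the real field is differentiable outside a finite set \cite{DM}.
\item\label{F3} \emph{Hieronymi's theorem} \cite[Section 1]{Hieronymi}. If an expansion of the real field defines the range of a strictly increasing unbounded sequence of positive numbers $b_j$ with $b_{j+1}/b_j\to1$, then it defines $\Z$.
\end{enumerate}

By compactness, a closed subset of a cube is effectively closed if and only if the closed rational boxes disjoint from it form a recursively enumerable family.

\begin{lemma}[Sign change can be detected]\label{lem:detect}
Let $Q(\tau)$, $\tau\in[0,1]^k$, be an affine family of positive definite matrices with rational coefficients. Then $\{\tau:u_{Q(\tau)}\ge0\}$ is effectively closed.
\end{lemma}

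\begin{proof}
Let $T_\tau$ be the self-adjoint operator on $E_n$ that represents $J_{Q(\tau)}$. Fix a rational $\gamma\in(0,1)$ with $\gamma\le T_\tau\le1/\gamma$ for all $\tau$. The unit vector $e^{-|x|}$ represents evaluation at $0$. Hence $u_{Q(\tau)}$ is a positive multiple of
\[
T_\tau^{-1}e^{-|x|}=\gamma\sum_{p\ge0}(1-\gamma T_\tau)^pe^{-|x|}.
\]
The operator $T_\tau$ is a combination of tensor products of the four operators on $H^1(\Rp)$ that represent the forms $\int f^{(i)}h^{(j)}$, $i,j\in\{0,1\}$. Each of these maps $\Q[x]e^{-x}$ into itself computably. To see this, integrate by parts if $j=1$, and solve an equation of the form $w-w''=f$ with $w'(0)=0$.

The first $p$ terms of the series therefore sum to $P_p(\tau,x)e^{-|x|}$, for a computable sequence of rational polynomials $P_p$. The uniform error is at most $\gamma^{-1}(1-\gamma^2)^p$. So $u_{Q(\tau)}$ has a negative value if and only if
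\[
P_p(\tau,x)e^{-|x|}<-\gamma^{-1}(1-\gamma^2)^p
\]
for some $p$ and some rational $x\in\Rp^n$. The closed rational boxes on which one of these strict inequalities holds can be enumerated.
\end{proof}

\section{Goursat functions and the calibration identity}

A \emph{Goursat system} on $\R^n$ is a family $L$ of operators
\[
L_S=D_S+\sum_{I\subsetneq S}c_{S,I}D_I,\qquad \emptyset\ne S\subset[n],
\]
with real constant coefficients. We put $L_\emptyset=1$. The \emph{size} of $L$ is $\max\{1,\max_S\sum_I|c_{S,I}|\}$. A \emph{Goursat function} is a real entire function $g$ such that, for some Goursat system,
\begin{equation}\label{eq:goursat}
g(0)=1,\qquad L_Sg=0\ \text{ on }\R^S\quad\text{for every }S\ne\emptyset .
\end{equation}
It is \emph{rational} if the $c_{S,I}$ can be chosen rational. No compatibility is required between the operators of different faces.

\begin{lemma}[Solvability and growth]\label{lem:goursat}
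For a Goursat system of size at most $C$, problem \eqref{eq:goursat} has a unique entire solution. It satisfies $|\partial^\kappa g(x)|\le C^{|\kappa|}e^{C|x|}$ for all $\kappa\in\N^n$.
\end{lemma}

\begin{proof}
Put $g_\kappa=\partial^\kappa g(0)$. Then \eqref{eq:goursat} says that $g_0=1$ and
\[
g_\kappa=-\sum_{I\subsetneq S}c_{S,I}\,g_{\kappa-\mathbf 1_{S\setminus I}},\qquad S=\{j:\kappa_j>0\}\neq\emptyset .
\]
This recursion determines every $g_\kappa$ and gives $|g_\kappa|\le C^{|\kappa|}$. Summing the Taylor series proves the lemma.
\end{proof}

The functions $1$, $e^{qy}$, and $B_q(y,z)$ are Goursat functions, and they are rational if $q\in\Q$. For $B_q$ the operators are $\partial_y$, $\partial_z$, and $\partial_y\partial_z-q$. A product of Goursat functions in disjoint sets of variables is again a Goursat function, with the product operators. In particular, we may always add variables on which the function does not depend.

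\begin{theorem}[Every Goursat function gives a minimizer]\label{thm:calibration}
Given $n$, $C\ge1$, and $0<\eta<1$, there is $\eps_0>0$ with the following property. Let $g$ solve a Goursat system $L$ on $\R^n$ of size at most $C$, and let $0<\eps\le\eps_0$. Then there is a symmetric matrix $Q=Q_\eps(L)$ with $\norm{Q-\Id}<\eta$ and
\[
u_Q(x)=e^{-|x|}g(\eps x).
\]
The entries of $Q$ are polynomials with rational coefficients in $\eps$ and the $c_{S,I}$.
\end{theorem}

\begin{proof}
Put $P_S=\prod_{j\in S}(\partial_j+1)$ and
\[
M_S=P_S+\sum_{I\subsetneq S}\eps^{|S|-|I|}c_{S,I}P_I,\qquad M_\emptyset=1 .
\]
If $\eps C<1$, the function $u_*(x)=e^{-|x|}g(\eps x)$ lies in $E_n$ by Lemma \ref{lem:goursat}. Moreover
\[
M_Su_*=\eps^{|S|}e^{-|x|}(L_Sg)(\eps x),
\]
which vanishes on $\Rp^S$ for $S\ne\emptyset$.

Each $M_S$ equals $D_S$ plus a combination of the $D_I$ with $I\subsetneq S$. Hence there are unique weights $w_S$ with
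\begin{equation}\label{eq:weights}
\sum_{S\subset[n]}(-1)^{|S^c|}w_SM_S=D_{[n]}.
\end{equation}
This linear system is unitriangular, so the weights are polynomials in $\eps$ and the $c_{S,I}$. By Lemma \ref{lem:face},
\begin{equation}\label{eq:sos}
\sum_{S\subset[n]}w_S\int_{\Rp^S}(M_Su)^2=\int_{\Rp^n}\Gamma\dd x,
\end{equation}
where
\[
\Gamma=\sum_{S\subset[n]}(-1)^{|S^c|}w_S\sum_{T\subset S^c}(D_TM_Su)(D_{S^c\setminus T}M_Su).
\]

Regard $\Gamma$ as a quadratic form in the $2^n$ independent variables $D_Iu$. The variable $D_{[n]}u$ occurs in $D_TM_Su$ only for $T=S^c$, and then with coefficient one. By \eqref{eq:weights},
\[
\frac12\frac{\partial\Gamma}{\partial(D_{[n]}u)}=\sum_S(-1)^{|S^c|}w_SM_Su=D_{[n]}u .
\]
Therefore $\Gamma=(D_{[n]}u)^2+(Q\widetilde Du,\widetilde Du)$ for a symmetric matrix $Q$ with polynomial entries, and \eqref{eq:sos} equals $J_Q(u)$.

At $\eps=0$ we have $M_S=P_S$. Expanding $\prod_j((\partial_j+1)-1)$ shows that all weights equal $1$. Then $\Gamma$ is the $n$-th tensor power of the form $(f'+f)^2-2ff'=f'^2+f^2$, so $Q=\Id$. For $\eps_0$ small in terms of $n,C,\eta$, we thus have $\frac12<w_S<2$ and $\norm{Q-\Id}<\eta$. Now \eqref{eq:sos} gives $J_Q(u)\ge w_\emptyset$ whenever $u(0)=1$, with equality for $u_*$. Hence $u_Q=u_*$.
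\end{proof}

The dependence of $Q$ on $L$ is nonlinear. Coefficients on the coordinate axes can be varied in a better way. Call $(g_\lambda)_{\lambda\in[0,1]^K}$ an \emph{edge family} if each $g_\lambda$ solves a Goursat system $L^\lambda$ such that, for $K$ distinct fixed coordinates $j_1,\dots,j_K$,
\[
L^\lambda_{\{j_i\}}=\partial_{j_i}-\lambda_i,
\]
while all other operators are independent of $\lambda$. The family is \emph{rational} if those other operators have rational coefficients. For $0<\eps<1$ define
\[
\phi_\eps(\theta)=\frac{1-\sqrt{1-\eps\theta}}{\eps}.
\]
This is a strictly increasing map of $[0,1]$ into $[0,1]$, with inverse $\lambda\mapsto2\lambda-\eps\lambda^2$. We apply it to vectors coordinatewise.

\begin{proposition}[Edge families give affine families]\label{prop:affine}
Given $n$, $C\ge1$, and $0<\eta<1$, there is $\eps_1\in(0,1)$ with the following property. Let $(g_\lambda)$ be an edge family on $\R^n$ whose systems have size at most $C$, and let $0<\eps\le\eps_1$. Then there is an injective affine family of symmetric matrices $\widehat Q(\theta)$, $\theta\in[0,1]^K$, with $\norm{\widehat Q(\theta)-\Id}<\eta$ and
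\[
u_{\widehat Q(\theta)}(x)=e^{-|x|}g_{\phi_\eps(\theta)}(\eps x).
\]
It has rational coefficients if $\eps$ and the edge family are rational.
\end{proposition}

\begin{proof}
Let $M_S$ and $w_S$ be as in the preceding proof, for the system $L^0$. By Lemma \ref{lem:face},
\[
\int_{\Rp^{\{j\}}}u^2=\int_{\Rp^n}(R_j\widetilde Du,\widetilde Du)\dd x,
\]
where the $(T,T')$ entry of $R_j$ is $(-1)^{n-1}$ if $T\sqcup T'=[n]\setminus\{j\}$, and is $0$ otherwise. The matrices $R_j$ are nonzero and have disjoint supports. Hence
\[
\widehat Q(\theta)=Q_\eps(L^0)-\eps\sum_{i=1}^K\theta_iw_{\{j_i\}}R_{j_i}
\]
is injective in $\theta$. For small $\eps$ it stays within $\eta$ of $\Id$.

For $f\in H^1(\Rp)$ and $\mu=\sqrt{1-\eps\theta_i}=1-\eps\phi_\eps(\theta_i)$,
\[
\int_0^\infty\bigl((f'+f)^2-\eps\theta_if^2\bigr)=\int_0^\infty(f'+\mu f)^2+(\mu-1)f(0)^2 .
\]
So, up to a multiple of $u(0)^2$, the energy $J_{\widehat Q(\theta)}(u)$ is the left side of \eqref{eq:sos} with each $M_{\{j_i\}}=\partial_{j_i}+1$ replaced by $\partial_{j_i}+1-\eps\phi_\eps(\theta_i)$. The resulting operators are those associated with $L^{\phi_\eps(\theta)}$. The weights are positive, and the stated function annihilates every square with $S\ne\emptyset$. It is therefore the minimizer.
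\end{proof}

\section{Alternating sums and the sign test}

Goursat functions are not closed under addition. The next lemma takes the place of that property.

\begin{lemma}[Alternating sums]\label{lem:alternating}
Let $g_0,\dots,g_N$ be Goursat functions of $y\in\R^m$, with $g_0>0$ on $\Rp^m$. Put
\[
\Sigma_i=g_0-g_1+\dots+(-1)^ig_i,\qquad 0\le i\le N .
\]
There is a Goursat function $v$ on $\R^{N+m}$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if every $\Sigma_i$ is nonnegative on $\Rp^m$, then $v>0$ on $\Rp^{N+m}$;
\item if some $\Sigma_i$ has a negative value on $\Rp^m$, then $v$ has one on $\Rp^{N+m}$.
\end{enumerate}
If $g_0$ runs through a rational edge family, and $g_1,\dots,g_N$ are fixed and rational, then $v$ runs through a rational edge family.
\end{lemma}

\begin{proof}
For $R\subset[N]$ put $V_R=\Sigma_i$ if $R=[i]$, where $[0]=\emptyset$. Put $V_R=1$ if $R$ is not of this form. Define
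\begin{equation}\label{eq:v}
v(x,y)=\sum_{R\subset[N]}V_R(y)\prod_{j\in R}(1-e^{-x_j})\prod_{j\notin R}e^{-x_j}.
\end{equation}
For $x\in\Rp^N$ this is a convex combination of the $V_R(y)$, and $V_\emptyset=g_0$ has positive weight. This proves (a). For (b), let $x_j\to\infty$ for $j\le i$ and take $x_j=0$ for $j>i$. Then $v(x,y)\to\Sigma_i(y)$.

Clearly $v$ is entire and $v(0)=1$. It remains to find an operator for each face $\R^R\times\R^T$ other than the origin. Write $P_R=\prod_{j\in R}(\partial_{x_j}+1)$. On $\R^R\times\R^m$ only the subsets of $R$ contribute to \eqref{eq:v}. The operator $\partial_{x_j}+1$ annihilates $e^{-x_j}$ and sends $1-e^{-x_j}$ to $1$. Hence on this subspace
\[
P_Rv=V_R,\qquad
\partial_{x_j}P_{R\setminus\{j\}}v=e^{-x_j}\bigl(V_R-V_{R\setminus\{j\}}\bigr)\quad(j\in R).
\]
Let $L^{(i)}$ be a system for $g_i$. There are four cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
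\item If $R=\emptyset$, use $L_T^{(0)}$.
\item If $T\ne\emptyset$ and $R=[i]$ with $i\ge1$, use $\partial_{x_i}P_{[i-1]}L^{(i)}_T$. This works because $V_{[i]}-V_{[i-1]}=\pm g_i$.
\item If $T\ne\emptyset$ and $R$ is not of the form $[i]$, use $P_RD_T$.
\item Let $T=\emptyset$ and $R\ne\emptyset$. Note that $V_R(0)\in\{0,1\}$. If $V_R(0)=0$, use $P_R$. If $V_R(0)=1$, choose $j\in R$ with $V_{R\setminus\{j\}}(0)=1$ and use $\partial_{x_j}P_{R\setminus\{j\}}$. For $|R|=1$ such a $j$ exists because $V_\emptyset(0)=1$. For $|R|\ge2$ it exists because at most one of the sets $R\setminus\{j\}$ has the form $[i]$.
\end{enumerate}
Each of these operators has the required form. The system of $g_0$ appears only in case (1), which gives the last assertion.
\end{proof}

Let $\mathcal R_m$ be the ring of functions of $t\in\Rp^m$ generated over $\Z$ by
\[
e^{qt_j}\qquad\text{and}\qquad B_q(\ell(t),\ell'(t)),
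\]
where $q\in\Q$ and $\ell,\ell'$ are linear forms with coefficients in $\N$.

\begin{proposition}[Sign test]\label{prop:test}
Let $m\ge2K$, and let $F_0\in\mathcal R_m$ satisfy $F_0(0)\ge0$. For $\lambda\in[0,1]^K$ put
\begin{equation}\label{eq:Flambda}
F_\lambda(t)=F_0(t)+\sum_{j=1}^K(e^{\lambda_jt_j}-1)e^{-t_{K+j}} .
\end{equation}
There is a rational edge family $(v_\lambda)$, in some dimension, with the following properties. If $F_\lambda\ge1$ on $\Rp^m$, then $v_\lambda$ is positive on the orthant. If $F_\lambda$ has a negative value on $\Rp^m$, then $v_\lambda$ has one on the orthant.
\end{proposition}

\begin{proof}
By a \emph{signed sum} we mean a finite sum of terms $\pm h$, where each $h$ is a rational Goursat function independent of $\lambda$. Repetitions are allowed.

\emph{Step 1: the parameters.} Put $f_\lambda=1+F_\lambda-F_0$. Then $f_\lambda\ge1$ on the orthant, and $(f_\lambda)$ is a rational edge family. Its operators are
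\[
L_{\{j\}}=\partial_j-\lambda_j,\qquad L_{\{j,K+j\}}=\partial_j(\partial_{K+j}+1)\qquad(1\le j\le K),
\]
and $L_S=D_S$ for all other $S$.

\emph{Step 2: separation of variables.} Write $F_0$ as a sum of products of generators, with signs $\pm$. Let $\ell_1(t),\dots,\ell_r(t)$ be all the arguments of the factors $B_q$, counted with repetition. Replace each $\ell_i(t)$ by a new variable $z_i$, and write $y=(t,z)$. In each product the factors now involve disjoint variables, once the exponentials are collected. So we obtain a signed sum $\widetilde F(y)$ with $\widetilde F(t,\ell(t))=F_0(t)$.

By Lemma \ref{lem:goursat} and the mean value theorem, there is an integer $C_1\ge1$ such that, on the orthant,
\[
|\widetilde F(y)-F_0(t)|\le C_1e^{C_1|y|}\Bigl(\sum_i(z_i-\ell_i(t))^2\Bigr)^{1/2}\le\frac14+\Delta(y),
\]
where
\[
\Delta(y)=e^{2C_1|y|}\sum_i\bigl(e^{C_1z_i}-e^{C_1\ell_i(t)}\bigr)^2 .
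\]
Since $|y|$ is linear on the orthant, $\Delta$ is a signed sum of exponentials. Put
\[
\widehat F_\lambda=f_\lambda-1+\widetilde F+\Delta .
\]
Then $\widehat F_\lambda(t,z)\ge F_\lambda(t)-\frac14$ and $\widehat F_\lambda(t,\ell(t))=F_\lambda(t)$.

\emph{Step 3: the value at the origin.} The number $N_0=\widehat F_\lambda(0)=F_0(0)$ is a nonnegative integer. Suppose that $F_\lambda\ge1$. Then $\widehat F_\lambda\ge\frac34$, and $\log\widehat F_\lambda$ is Lipschitz on $\{|y|\le1\}$ with a constant independent of $\lambda$. Hence there is an integer $C_2$, independent of $\lambda$, such that
\[
F^*_\lambda:=\widehat F_\lambda-N_0e^{-C_2|y|}\ge0\qquad\text{whenever }F_\lambda\ge1 .
\]
If $F_\lambda$ has a negative value, then so does $F^*_\lambda$. The function $F_\lambda^*-(f_\lambda-1)$ is a signed sum that vanishes at $0$. It therefore has equally many plus and minus signs:
\[
F^*_\lambda=f_\lambda-1+\sum_{i=1}^p(h_i-h_i').
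\]

\emph{Step 4: ordering the terms.} Let $H=e^{2C_3\sum_jy_j}$ with $C_3$ a large integer. Apply Lemma \ref{lem:alternating} to the sequence
\[
f_\lambda,\ 1,\ H,\ h_1',\ h_1,\ \dots,\ h_p',\ h_p,\ H .
\]
The first two alternating sums are $f_\lambda\ge1$ and $f_\lambda-1\ge0$. The last is $F_\lambda^*$. Every other one has the form $(f_\lambda-1)+(H-1)+Y$, where $Y$ is one of finitely many signed sums and $Y(0)\in\{0,1\}$. For $C_3$ large, Lemma \ref{lem:goursat} gives
\[
|Y(y)-Y(0)|\le C_3|y|e^{C_3|y|}\le H(y)-1
\]
on the orthant. So these intermediate sums are nonnegative for every $\lambda$, and Lemma \ref{lem:alternating} gives the required family.
\end{proof}

\section{The universality proof}

We first encode a Diophantine system in the ring $\mathcal R_m$. We then realize monotone sets of parameters, and finally arbitrary closed sets.

\subsection{Arithmetic from Bessel functions}\label{subsec:arith}
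Consider a finite system $\mathcal S$ of equations in unknowns $b=(b_0,\dots,b_\nu)\in\N^{\nu+1}$, each of one of the homogeneous forms
\begin{equation}\label{eq:system}
b_i+b_j=b_l,\qquad b_ib_j=b_lb_0 .
\end{equation}
For $t=(t_0,\dots,t_\nu)\in\Rp^{\nu+1}$ and $s\ge0$ define
\begin{align*}
\Pi(t,s)={}&e^{-s}+e^s\Bigl(J_0(s)^2+\sum_{j=0}^\nu J_0(s+t_j)^2\Bigr)\\
&+\sum\bigl(e^{t_i+t_j}-e^{t_l}\bigr)^2+\sum\bigl(B_1(t_i,t_j)-B_1(t_l,t_0)\bigr)^2 .
\end{align*}
The last two sums run over the additive and the multiplicative equations of $\mathcal S$, respectively. Note that $\Pi\in\mathcal R_{\nu+2}$.

\begin{lemma}[Rounding]\label{lem:rounding}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $b$ solves $\mathcal S$, there is a sequence of points $(t,s)\in\Rp^{\nu+2}$ along which $t\to\pi b$ and $\Pi\to0$.
\item There is an integer $C$ with the following property. If $|t|\ge1$ and $e^{C|t|}\Pi(t,s)\le2$, then $\mathcal S$ has a solution $b$ with $|t_j-\pi b_j|\le\frac1{10}$ for all $j$.
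\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\zeta_1<\zeta_2<\cdots$ be the positive zeros of $J_0$. Take $s=\zeta_p$ and $t_j=\zeta_{p+b_j}-\zeta_p$, and let $p\to\infty$. Then $t\to\pi b$, and all terms containing $J_0$ vanish. The last two sums tend to $0$ because the equations are homogeneous.

(b) All implied constants below are absolute. For large $C$, the term $e^{-s}$ gives $s\ge C|t|/2\ge|t|$. Each of the numbers $r=s$ and $r=s+t_j$ lies in $[s,2s]$ and satisfies $|J_0(r)|\le e^{-s/2}$. By \eqref{eq:asym}, it is within $O(1/s)$ of $\frac{3\pi}4+\pi\Z$. Taking differences, we find integers $b_j$ with
\[
|t_j-\pi b_j|=O\Bigl(\frac1{C|t|}\Bigr).
\]
For large $C$ this error is at most $\frac1{10}$, and then $b_j\ge0$.

The functions $e^x$ and $\sum_jx^j/(j!)^2$ have derivative at least $1$ on $\Rp$. So, for the equations of $\mathcal S$, the quantities $|t_i+t_j-t_l|$ and $|t_it_j-t_lt_0|$ are at most $\Pi^{1/2}\le2e^{-C/2}$. The corresponding integers $b_i+b_j-b_l$ and $b_ib_j-b_lb_0$ are therefore $O(1/C)$, and they vanish for large $C$.
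\end{proof}

\subsection{Monotone sets}
Order $\R^K$ coordinatewise. For $X\subset[0,1]^K$ put
\[
X^\uparrow=\{\lambda\in[0,1]^K:\lambda\ge\lambda'\text{ for some }\lambda'\in X\}.
\]

\begin{proposition}[Realization of monotone sets]\label{prop:monotone}
Let $X\subset[0,1]^K$ be effectively closed. There is a rational edge family $(v_\lambda)$ such that, on the orthant, $v_\lambda$ is positive for $\lambda\in X^\uparrow$ and changes sign for $\lambda\notin X^\uparrow$.
\end{proposition}

\begin{proof}
The set
\[
\mathcal W=\Bigl\{(c,d)\in\N^K\times\N^K:\ \text{all }c_j\ge1,\ \ X\cap\prod_{j=1}^K\Bigl[0,\frac{d_j+1}{c_j}\Bigr]=\emptyset\Bigr\}
\]
is recursively enumerable. Apply \ref{F1}, write the equation with nonnegative coefficients on both sides, and introduce an unknown for each intermediate sum and product. This gives a system $\mathcal S$ of type \eqref{eq:system} such that $(b_1,\dots,b_{2K})\in\mathcal W$ if and only if it extends to a solution of $\mathcal S$ with $b_0=1$. With $\Pi$ and $C$ as in Lemma \ref{lem:rounding}, set
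\[
F_\lambda(t,s)=\sum_{j=1}^Ke^{\lambda_jt_j-t_{K+j}}+(e^{t_0}-23)^2+e^{C|t|}\Pi(t,s)-1 .
\]
This has the form \eqref{eq:Flambda}, and $F_0(0)>0$. By Proposition \ref{prop:test}, it suffices to show that $F_\lambda\ge1$ for $\lambda\in X^\uparrow$, and that $F_\lambda$ has a negative value otherwise.

Suppose that $F_\lambda(t,s)<1$ at some point. Then each of the nonnegative terms is less than $2$. In particular $21<e^{t_0}<25$, so $3<t_0<3.3$. Lemma \ref{lem:rounding}(b) gives a solution $b$ of $\mathcal S$, and necessarily $b_0=1$. Thus $(c,d)=(b_1,\dots,b_{2K})\in\mathcal W$. From $\lambda_jt_j-t_{K+j}<\log2$ we get
\[
\pi(\lambda_jc_j-d_j)<\log2+\tfrac15<\pi .
\]
Hence $\lambda_j\le(d_j+1)/c_j$ for all $j$, and so $\lambda\notin X^\uparrow$.

Conversely, let $\lambda\notin X^\uparrow$. By compactness, $\prod_j[0,\lambda_j+2\delta]$ misses $X$ for some $\delta>0$. Take all $c_j$ equal to a large integer $N$, and let $d_j=\lceil N(\lambda_j+\delta)\rceil$. Then $(c,d)\in\mathcal W$, and Lemma \ref{lem:rounding}(a) gives
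\[
\inf F_\lambda\le Ke^{-\pi N\delta}+(e^\pi-23)^2-1 .
\]
Since $e^\pi=23.14\ldots$, the right side is negative for large $N$.
\end{proof}

\subsection{Proof of universality and undecidability}
To make the dimension independent of the closed set, we use the standard device of a universal set.

\begin{lemma}[A universal closed set]\label{lem:universal}
For each $m$ there is an effectively closed set $\mathcal U\subset[0,1]^m\times[0,1]$ such that every closed $Z\subset[0,1]^m$ is a slice $\mathcal U_\omega=\{\lambda:(\lambda,\omega)\in\mathcal U\}$. If $Z$ is effectively closed, $\omega$ can be chosen rational.
\end{lemma}

\begin{proof}
Let $O_1,O_2,\dots$ be a computable list of the rational open boxes in $\R^m$. Let $W_1,W_2,\dots$ be a standard list of the recursively enumerable sets of positive integers. Let $U_i\subset(\frac12,1)$ be the union of the open dyadic intervals of length $2^{-i-1}$ on which the $(i+1)$-st binary digit is $1$. Define $\mathcal U$ by deleting from the cube all the sets
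\[
O_i\times\Bigl(\frac1{p+2},\frac1{p+1}\Bigr)\quad(i\in W_p),\qquad O_i\times U_i\quad(i\ge1).
\]
The slices at rational points of the intervals $(\frac1{p+2},\frac1{p+1})$ give all effectively closed sets, including the empty set. If $Z$ is closed and nonempty, the set $N=\{i:O_i\cap Z=\emptyset\}$ is infinite and has infinite complement. So $\omega=\frac12+\sum_{i\in N}2^{-i-1}$ is not dyadic, and it lies in $U_i$ exactly when $i\in N$. Hence $\mathcal U_\omega=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mathcal U$ from Lemma \ref{lem:universal} with $m=2k$. Apply Proposition \ref{prop:monotone} to the effectively closed set
\[
X=\{(\lambda,\omega,1-\omega):(\lambda,\omega)\in\mathcal U\}\subset[0,1]^{2k+2}.
\]
Let $n_k$ be the number of variables of the resulting family $v$. It depends only on $k$. For $n>n_k$, add variables on which $v$ does not depend.

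For each fixed $\omega\in[0,1]$, the functions $v_{(\lambda,\omega,1-\omega)}$ form an edge family with parameter $\lambda\in[0,1]^{2k}$. The sizes of the systems are bounded independently of $\omega$. So we can fix one rational $\eps$ that is admissible in Proposition \ref{prop:affine} for all $\omega$. With $\mathbf 1=(1,\dots,1)$, define
\[
\Psi(\tau)=\phi_\eps(\tau,\mathbf 1-\tau)\in[0,1]^{2k},\qquad\tau\in[0,1]^k .
\]
Since $\phi_\eps$ is strictly increasing, $\Psi(\tau)\ge\Psi(\tau')$ only if $\tau=\tau'$. Now choose $\omega$ with $\mathcal U_\omega=\Psi(A)$. Then
\[
(\Psi(\tau),\omega,1-\omega)\in X^\uparrow
\iff\Psi(\tau)\ge\Psi(\tau')\text{ for some }\tau'\in A
\iff\tau\in A .
\]
Let $\widehat Q$ be given by Proposition \ref{prop:affine} for this $\omega$, and put $Q(\tau)=\widehat Q(\tau,\mathbf 1-\tau)$. Its minimizer is $e^{-|x|}v_{(\Psi(\tau),\omega,1-\omega)}(\eps x)$. This proves (i) and (ii).

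Suppose that $A$ is effectively closed. The preimage under $\Psi$ of a closed rational box is a closed rational box, possibly empty, and can be computed. Hence $\Psi(A)$ is effectively closed. We may then take $\omega$ rational, and $Q_0,\dots,Q_k$ are rational. The converse is Lemma \ref{lem:detect}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
Delete from $[0,1]$ the interval $(\frac2{2m+1},\frac2{2m-1})$ whenever the $m$-th machine halts. The remaining set $A$ is effectively closed, and it contains $1/m$ exactly when the $m$-th machine does not halt. Apply Theorem \ref{thm:main} with $k=1$.
\end{proof}

\section{The three-dimensional threshold}

This section uses only Section 2, Theorem \ref{thm:calibration}, and the case $N=1$ of Lemma \ref{lem:alternating}. We compare an oscillating positive Goursat function of two variables with a slowly varying one. For $(y,z)\in\Rp^2$ put
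\[
t=y+z,\qquad\delta=y-z,\qquad r=2\sqrt{yz}=\sqrt{t^2-\delta^2}.
\]
Let $G$ be the Goursat function with
\[
G_{yz}+G=0,\qquad G|_{z=0}=e^y,\qquad G|_{y=0}=e^z,
\]
and let
\[
g_{a,\beta}=e^{a\beta t}\bigl(2\cosh(\beta\delta)-e^{\beta t}\bigr),\qquad3\le a\le4,\quad0<\beta\le\tfrac1{10}.
\]
Then $g_{a,\beta}$ is a Goursat function with operators
\[
\partial_y-(a-1)\beta,\qquad\partial_z-(a-1)\beta,\qquad\bigl(\partial_y-(a+1)\beta\bigr)\bigl(\partial_z-(a+1)\beta\bigr).
\]
Both $G$ and $g_{a,\beta}$ are even in $\delta$.

\subsection{Reduction to the diagonal}

\begin{lemma}[The oscillating profile]\label{lem:G}
In the coordinates $(t,\delta)$ we have $G|_{\delta=0}=1+\Lambda(t)$ and
\[
G_{\delta\delta}=G-\frac trJ_1(r),\qquad G\ge\cosh\delta+\frac tr\Lambda(r).
\]
The quotients are extended continuously to $r=0$.
\end{lemma}

\begin{proof}
The recursion of Lemma \ref{lem:goursat} gives $\partial_y^i\partial_z^jG(0)=(-1)^{\min(i,j)}$. Comparing Taylor coefficients, we find $G_t=\frac12(G_y+G_z)=J_0(r)$. The two identities follow, since $\partial_y\partial_z=\partial_t^2-\partial_\delta^2$.

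For the inequality, let $y,z>0$ and $e^\theta=\sqrt{y/z}$, so that $t=r\cosh\theta$ and $\delta=r\sinh\theta$. Grouping the Taylor series by the value of $i-j$ gives
\[
G=\sum_{l\in\Z}e^{l\theta}J_{|l|}(r).
\]
Fix $\theta$. By \eqref{eq:laplace}, the Laplace transform of $G$ in $r$ is, for large $p$,
\[
\frac{p}{\sqrt{1+p^2}\,\bigl(\sqrt{1+p^2}-\cosh\theta\bigr)}
=\frac p{p^2-\sinh^2\theta}\Bigl(1+\frac{\cosh\theta}{\sqrt{1+p^2}}\Bigr).
\]
With $\sigma=\sinh\theta$, it follows that
\[
G=\cosh\delta+\cosh\theta\int_0^r\cosh(\sigma(r-\rho))J_0(\rho)\dd\rho .
\]
After an integration by parts, the integral equals
\[
\Lambda(r)+\int_0^r\sigma\sinh(\sigma(r-\rho))\Lambda(\rho)\dd\rho\ \ge\ \Lambda(r).\qedhere
\]
\end{proof}

\begin{proposition}[Exact comparison]\label{prop:comparison}
For all sufficiently small $\beta>0$ and all $a\in[3,4]$,
\[
G\ge g_{a,\beta}\text{ on }\Rp^2\quad\Longleftrightarrow\quad a\le a_*(\beta).
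\]
\end{proposition}

\begin{proof}
Write $g=g_{a,\beta}$. By \eqref{eq:threshold} and Lemma \ref{lem:G}, the condition $a\le a_*(\beta)$ says exactly that $G\ge g$ on the diagonal $\delta=0$. Suppose that $G<g$ at a point $(t,\delta)$. We show that $G<g$ at $(t,0)$.

Since $g>G\ge\cosh\delta>0$, we have $e^{\beta t}<2\cosh(\beta\delta)$. Therefore
\[
\tfrac12e^{|\delta|}<g\le(2\cosh(\beta\delta))^5\le32e^{|\delta|/2}.
\]
It follows that $|\delta|<9$ and $e^{\beta t}<2\cosh(0.9)<3$. On the part of the quadrant where $e^{\beta t}\le3$, the function $g$ depends smoothly on $(a,\beta t,\beta\delta)$, which ranges over a compact set. So on that part
\[
g\le1+C\beta t,\qquad|g_{\delta\delta}|\le C\beta^2,
\]
with an absolute constant $C$.

By \eqref{eq:asym}, there is $t_*>9$ such that $|tJ_1(r)/r|\le\frac12$ whenever $t\ge t_*$ and $|\delta|\le9$. Lemma \ref{lem:G} and \eqref{eq:Lambda} give $G\ge1+ct/t_*$ for $t\le t_*$. For small $\beta$, our point must therefore have $t>t_*$. For this value of $t$, Lemma \ref{lem:G} gives
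\[
(G-g)_{\delta\delta}\ge1-\tfrac12-C\beta^2>0\qquad\text{on }-9\le\delta\le9 .
\]
So $G-g$ is even and convex on this interval, and its minimum there is at $\delta=0$.
\end{proof}

\subsection{The corners}

\begin{proposition}[The threshold has infinitely many corners]\label{prop:corners}
For $\beta_0$ small, $a_*$ maps $(0,\beta_0)$ into $(3,4)$. Its points of non-differentiability in $(0,\beta_0)$ form a sequence $\beta_j\downarrow0$ with $\beta_{j+1}/\beta_j\to1$.
\end{proposition}

\begin{proof}
Let $\Theta(\beta,T)$ be the expression minimized in \eqref{eq:threshold}. As $\beta\to0$, it converges locally uniformly on $(0,\log2)$ to
\[
\Theta_0(T)=\frac1T\log\frac2{2-e^T}.
\]
The function $\Theta_0$ tends to $+\infty$ at both endpoints. It has a unique minimum point $T_0$, because $T\Theta_0(T)$ is strictly convex. Moreover $3<\Theta_0(T_0)<4$, because
\[
\max_Te^{3T}(2-e^T)=\tfrac{27}{16}<2<\tfrac25\bigl(\tfrac85\bigr)^4=\max_Te^{4T}(2-e^T).
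\]
By \eqref{eq:Lambda}, there is $c'>0$ with
\[
\Theta(\beta,T)\ge c'\min\Bigl\{\frac1\beta,\frac1T\Bigr\}-\frac{\log(2-e^T)}T .
\]
Hence, for $\beta\le\beta_0$ with $\beta_0$ small, the infimum is attained, and only in a fixed compact subinterval of $(0,\log2)$. As $\beta\to0$, all minimum points tend to $T_0$, and $a_*(\beta)\to\Theta_0(T_0)$. This gives the first assertion.

On each compact subinterval of $(0,\beta_0]$, the function $a_*$ is the minimum of an analytic function over a compact interval. It is therefore definable in $\R_{\rm an}$ there. By \ref{F2}, its points of non-differentiability can accumulate only at $0$. It remains to show that, for fixed $\kappa>1$ and all small $\bar\beta$, there is such a point in $[\bar\beta,\kappa\bar\beta]$.

Suppose that $a_*$ is differentiable throughout this interval. Write
\[
\beta a_*(\beta)=\min_{0<t<(\log2)/\beta}\frac{\log(1+\Lambda(t))-\log(2-e^{\beta t})}t .
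\]
If $t$ is a minimum point for a given $\beta$, then the quotient, with $t$ frozen, touches the left side from above at $\beta$. Thus
\[
\frac d{d\beta}\bigl(\beta a_*(\beta)\bigr)=\frac{e^{\beta t}}{2-e^{\beta t}} .
\]
The right side is strictly increasing in $t$. So the minimum point $t(\beta)$ is unique, and by compactness it is continuous on $[\bar\beta,\kappa\bar\beta]$. Since $\beta t(\beta)=T_0+o(1)$, its range has length greater than $2\pi$ when $\bar\beta$ is small. By \eqref{eq:asym}, there is then a $\beta$ in the interval with
\[
J_1(t(\beta))\ge c''\sqrt\beta,
\]
where $c''>0$ is absolute.

On the other hand, the nonnegative function $1+\Lambda(t)-e^{a_*(\beta)\beta t}(2-e^{\beta t})$ vanishes at $t(\beta)$. Its second derivative there is $-J_1(t(\beta))+O(\beta^2)$, and it must be nonnegative. This is a contradiction for small $\bar\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
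By Lemma \ref{lem:G}, $G$ is positive on the quadrant. Lemma \ref{lem:alternating}, applied to $G$ and $g_{a,\beta}$, gives the Goursat function
\[
v(x,y,z)=G(y,z)-(1-e^{-x})g_{a,\beta}(y,z).
\]
By the proof of that lemma, its operators have coefficients in $\Q[a,\beta]$. By Proposition \ref{prop:comparison}, for small $\beta$ it is positive on $\Rp^3$ if $a\le a_*(\beta)$, and it changes sign otherwise. Add $n-3$ variables on which $v$ does not depend, and apply Theorem \ref{thm:calibration} with one small rational $\eps$. Proposition \ref{prop:corners} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wild}]
On $(0,\beta_0)$ we have $a_*(\beta)=\max\{a\in[3,4]:Q(a,\beta)\in\Pos_n\}$. So this function is definable in $(\R,+,\cdot,\Pos_n)$. Differentiability is a first-order property, so the set $\{1/\beta_j:j\ge1\}$ is definable too. Now apply \ref{F3}.
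\end{proof}

\section{Further questions and applications}

In \cite[Section 8]{GHH} it is suggested that a general criterion might take the form of a positive transform representation, or of a complete monotonicity condition for an inverse symbol. Our results limit what such a criterion can achieve. A condition equivalent to positivity for all $Q$ must itself be undecidable for large $n$, and it cannot be o-minimal for $n\ge3$. For large $n$ it also cannot depend only on the interior Euler--Lagrange operator. Indeed, the energies $J_{Q(\tau)}$ built for Theorem \ref{thm:main} differ only by integrals over coordinate axes, so they all have the same interior symbol.

There is also a consequence for the choice of localizing functions. The nonnegative competitors form a closed convex set, so $J_Q$ attains its minimum on it. By uniqueness, the cost
\[
\min\{J_Q(u):u(0)=1,\ u\ge0\}-J_Q(u_Q)
\]
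of forbidding negative values vanishes exactly when $u_Q\ge0$. By Theorem \ref{thm:main}, the zero set of this cost along a segment of matrices can be any closed set. No algorithm decides, for rational $Q$, whether the cost is zero.

Our constructions need at least three variables, and they use cross terms. They leave the following cases open.

\begin{question}
Is the full six-parameter set $\Pos_2$ semialgebraic? For $n\ge3$, is the set of diagonal matrices in $\Pos_n$ definable in an o-minimal structure?
\end{question}

\begin{question}
What is the least dimension in which positivity of the Ekeland--Nirenberg minimizer is undecidable?
\end{question}

\end{document}
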